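\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bpsi}{\boldsymbol{\psi}}

\begin{document}

\title{Kruskal-Katona for convex sets, from two random points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De and Servedio proved a Kruskal-Katona type theorem for convex sets: under mild conditions, the fraction $\alpha$ of an origin-centered sphere that lies in a convex set increases noticeably when the sphere is shrunk. The known proofs use either a detailed analysis of random planar cross-sections or isoperimetry.

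We give short proofs from first principles, based on the fact that for two independent points of the sphere, the first is inside the set and the second is outside with probability $\alpha(1-\alpha)$. For general convex sets the theorem follows from a union bound along the arc joining the two points. For centrally symmetric sets it follows from inscribing one rectangle in the great circle through them. Both bounds are at least as strong as the original ones, and the second has the best possible constant.
\end{abstract}

\section{Introduction}

Convex sets in Gaussian space share many properties with monotone Boolean functions. A basic property of a monotone function, which follows from the theorem of Kruskal~\cite{Kru63} and Katona~\cite{Kat68}, is that its density cannot stay flat from one slice of the hypercube to the next unless that density is close to $0$ or $1$. De and Servedio~\cite{DS19} found the corresponding ``density increment'' for convex sets, with spheres in the role of slices, and applied it to weak learning and to noise stability. We know of two earlier proofs:

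\begin{enumerate}
\item The proof in~\cite{DS19} passes to a random two-dimensional subspace. A variant of a lemma of Raz~\cite{Raz99} shows that the cross-section has moderate density with non-negligible probability. In such a cross-section the complement of the set is split into arcs, the gain on each arc is estimated trigonometrically, and the gains are summed. Long and short arcs need separate treatment, as do densities above and below $1/2$.

\item In later work~\cite{DS21} (see also~\cite[Section~7]{DNS22}), the same authors derive a density increment from isoperimetry on the sphere. This gains a factor of order $\sqrt n$ for general convex sets, but it rests on a much deeper theorem.
\end{enumerate}

\paragraph{Main contributions of this work.}
We prove both theorems of~\cite{DS19} using only the definition of convexity, the rotation invariance of the sphere, and the concavity of the sine function. There is no isoperimetric theorem, no Raz-type lemma, no decomposition into arcs, and no case analysis on the density. The proof for general convex sets is one paragraph long.

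\subsection{Background: the density increment theorems}

Throughout, $n\ge 2$, the set $K\subseteq\R^n$ is closed and convex, and $B(0^n,s)$ is the origin-centered ball of radius $s$.\footnote{The assumption $n\geq 2$ is implicit in~\cite{DS19}, and a half-line shows that it is needed. Closedness is only a convenience; see Remark~\ref{rem:closed}.} The \emph{shell density} of $K$ at radius $r>0$ is
\[
\alpha_K(r):=\Pr_{\bx\sim\Sph}[\,r\bx\in K\,],
\]
where $\bx$ is uniform on the unit sphere. The main result of~\cite{DS19}, in the full form given in Section~2 of that paper, is as follows.

\begin{theorem}[De and Servedio]\label{thm:DS}
Suppose that $\alpha:=\alpha_K(r)\in(0,1)$ and $0<\kappa<1/10$. Up to an absolute constant factor, the increment $\alpha_K((1-\kappa)r)-\alpha$ is at least
\begin{enumerate}
\item[(i)] $\kappa\,\alpha^2(1-\alpha)^2$, if $K$ is centrally symmetric;
\item[(ii)] $\kappa\,\alpha\cdot s/r$, if $B(0^n,s)\subseteq K$ and $\alpha\le 1/2$;
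\item[(iii)] $\kappa\,(1-\alpha)\cdot\min\{1-\alpha,\,s/r\}$, if $B(0^n,s)\subseteq K$ and $\alpha>1/2$.
\end{enumerate}
\end{theorem}

\subsection{Our main results}

For every $0<\kappa<1$ we show that the increment is at least
\[
\kappa\,\alpha(1-\alpha)\quad\text{if $K$ is centrally symmetric},
\qquad
\frac{\kappa s}{5r}\,\alpha(1-\alpha)\quad\text{if $B(0^n,s)\subseteq K$}.
\]
These are Theorems~\ref{thm:sym} and~\ref{thm:gen} below. The first bound implies (i). The second implies (ii) and (iii), because $\alpha(1-\alpha)\ge\frac12\min\{\alpha,1-\alpha\}$. So Theorem~\ref{thm:DS} follows in full, and our proofs can be substituted wherever it is applied.

Section~\ref{sec:sqrt} is a supplement which is not needed for Theorem~\ref{thm:DS}. It shows that a continuous version of the same argument also recovers the factor $\sqrt n$, still without an isoperimetric theorem.

\subsection{The ideas underlying the proofs}

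Call a direction \emph{new} if it lies in $K$ at radius $(1-\kappa)r$ but not at radius $r$. The increment is exactly the measure of the new directions. To find them, draw two independent directions, and suppose that the first lies in $K$ at radius $r$ while the second does not.

If $K$ contains a ball, we walk from the first direction to the second in small equal steps. The first step that leaves $K$ must land on a new direction. Every point of the walk is uniformly distributed, so a union bound finishes the proof.

If $K$ is centrally symmetric, we look at the whole great circle through the two directions. Unless this circle lies entirely in $K$ after shrinking, its density is multiplied by at least $1/(1-\kappa)$ (see Figure~\ref{fig:rect}). Since this gain is \emph{linear} in the density of the circle, it can be averaged directly, and we never need to know how that density is distributed.

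\paragraph{Relation to earlier arguments.}
Averaging over great circles, and probing a circle with two independent points, both come from~\cite{DS19}, where the latter is adapted from~\cite{Raz99}. That paper uses the events ``both inside'' and ``both outside'' to control the density of the circle. We use the mixed event together with a linear planar bound.

The walk is a hybrid argument. It is a spherical version of the subadditivity argument of Kindler, Kirshner and O'Donnell~\cite{KKO18} in Gaussian space, and its continuous form in Section~\ref{sec:sqrt} is the rotation argument of Maurey and Pisier~\cite{Pis86}. The observation~\eqref{eq:nbhd}, that dilating a convex set swallows a neighborhood of it, is the standard link between dilation and isoperimetry. Finally, inequality~\eqref{eq:odds} resembles Gu\'edon's dilation inequality for $(-1)$-concave measures on $\R^n$~\cite{Gue99,Fra09}, which is proved by localization. None of these results is used below.

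\subsection{Directions for future work}

Our bound for centrally symmetric sets is asymptotically attained by thin slabs. In Gaussian space, Lata{\l}a and Oleszkiewicz~\cite{LO99} showed that slabs are exactly extremal for dilation at every volume. It would be interesting to know whether an argument as simple as ours can identify the extremal sets on the sphere.

\section{Kruskal-Katona for convex sets}\label{sec:main}

In both statements $r>0$ and $0<\kappa<1$, and we write $\alpha:=\alpha_K(r)$ and $\alpha':=\alpha_K((1-\kappa)r)$.

\begin{theorem}[Centrally symmetric convex sets]\label{thm:sym}
If $K$ is nonempty and centrally symmetric, then
\[
\alpha'\ \ge\ \alpha+\kappa\,\alpha(1-\alpha).
\]
\end{theorem}

\begin{theorem}[General convex sets]\label{thm:gen}
If $B(0^n,s)\subseteq K$ for some $s>0$, then
\[
\alpha'\ \ge\ \alpha+\frac{\kappa s}{5r}\,\alpha(1-\alpha).
\]
\end{theorem}

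By scaling we take $r=1$. Put $t:=1/(1-\kappa)$ and
\[
A:=\Sph\cap K,\qquad A':=\Sph\cap tK,\qquad D:=A'\setminus A.
\]
Since $K$ is convex and contains the origin, $A\subseteq A'$. Thus these three sets have measures $\alpha$, $\alpha'$ and $\delta:=\alpha'-\alpha$, and our goal is a lower bound on $\delta$.

Let $\bx,\by$ be independent uniform points of $\Sph$. Almost surely $\by\ne\pm\bx$, so they lie on a unique great circle $\bC$. For $0\le\tau\le1$, let $\bx_\tau$ be the point a $\tau$ fraction of the way along the shorter arc from $\bx$ to $\by$.

\begin{fact}\label{fact:uniform}
(a) Each $\bx_\tau$ is uniform on $\Sph$. \ (b) Given $\bC$, the point $\bx$ is uniform on $\bC$.
\end{fact}

\begin{proof}
The orthogonal group $O(n)$ acts transitively on points of the sphere, and also on pairs (great circle, point on it). So each of these spaces carries only one invariant distribution.\footnote{If $\boldsymbol{w}$ has an invariant distribution and $\bU\in O(n)$ is an independent Haar-random element, then $\boldsymbol{w}$ is distributed as $\bU\boldsymbol{w}$. By transitivity, the distribution of $\bU w$ is the same for every fixed $w$.} The distribution of $\bx_\tau$ is invariant, which gives (a). If $\bz$ is drawn uniformly from $\bC$, then $(\bC,\bx)$ and $(\bC,\bz)$ both have invariant distributions, which gives (b).
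\end{proof}

\subsection{Proof of Theorem~\ref{thm:sym}}

Write $\mu_C(X)$ for the fraction of a great circle $C$ that lies in a set $X$. We need one geometric claim, proved below.

\begin{claim}\label{clm:rect}
If $K$ is centrally symmetric and $C\not\subseteq A'$ is a great circle, then $\mu_C(D)\ge(t-1)\,\mu_C(A)$.
\end{claim}

By Fact~\ref{fact:uniform}(b) and the claim, almost surely
\[
\Pr[\bx\in D\mid\bC]\ \ge\ (t-1)\Pr[\bx\in A,\ \by\notin A'\mid\bC].
\]
Indeed, the right side is zero if $\bC\subseteq A'$, and it is always at most $(t-1)\mu_{\bC}(A)$. Taking expectations and using the independence of $\bx$ and $\by$, we get
\begin{equation}\label{eq:odds}
\delta\ \ge\ (t-1)\,\alpha(1-\alpha').
\end{equation}
Since $t-1=\kappa/(1-\kappa)$, this gives $(1-\kappa)\delta\ge\kappa\alpha(1-\alpha-\delta)\ge\kappa\alpha(1-\alpha)-\kappa\delta$. That is, $\delta\ge\kappa\alpha(1-\alpha)$. \qed

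\subsubsection{Proof of Claim~\ref{clm:rect}}

We may assume that $\mu_C(A)>0$. Fix $y\in C\setminus A'$, and note that $\pm y\notin A$. Walk along one half of $C$ from $-y$ to $y$, and let $a\neq b$ be the first and last points of $A$ that are met. Choose orthonormal coordinates in the plane of $C$ so that
\[
a=(\cos\phi,-\sin\phi),\qquad b=(\cos\phi,\sin\phi),\qquad 0<\phi<\pi/2 .
\]
For $0\le\theta\le\pi/2$, say that the points $(\pm\cos\theta,\pm\sin\theta)$ have \emph{latitude} $\theta$. The points of latitude at most $\phi$ form the arc from $a$ to $b$ and its antipode. So they include all of $A\cap C$, and they do not include $y$.

Since $K$ contains $\pm a$ and $\pm b$, it contains the rectangle $R=[-\cos\phi,\cos\phi]\times[-\sin\phi,\sin\phi]$. A point of latitude $\theta\in(\phi,t\phi]$ has $\cos\theta\le\cos\phi$ and, by concavity, $\sin\theta\le(\theta/\phi)\sin\phi\le t\sin\phi$. Such a point therefore lies in $tR\subseteq tK$, and hence in $D$. In particular the latitude of $y$ exceeds $t\phi$, so $t\phi<\pi/2$. The latitude of a uniform point of $C$ is uniform on $[0,\pi/2]$, and so
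\[
\mu_C(D)\ \ge\ (t-1)\cdot\frac{2\phi}{\pi}\ \ge\ (t-1)\,\mu_C(A). \tag*{\qedsymbol}
\]

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (0,0) circle (2);
\draw[red,thick] (-1.813,-0.845) rectangle (1.813,0.845);
\draw[red,dashed] (-2.719,-1.268) rectangle (2.719,1.268);
\foreach \g in {25,142.5,205,322.5}
  \draw[blue,line width=2.5pt] (\g:2) arc[start angle=\g,delta angle=12.5,radius=2];
\fill (25:2) circle (1.8pt) node[right] {$b$};
\fill (-25:2) circle (1.8pt) node[right] {$a$};
\fill (75:2) circle (1.8pt) node[above] {$y$};
\fill (255:2) circle (1.8pt) node[below] {$-y$};
\node[red] at (0,0) {$R$};
\node[red] at (3.1,1.1) {$tR$};
\end{tikzpicture}
\caption{The rectangle $R$ lies in $K$. Its dilate $tR$ covers the four thick arcs, each of length $(t-1)\phi$, and these arcs are disjoint from $K$.}
\label{fig:rect}
\end{figure}

\subsection{Proof of Theorem~\ref{thm:gen}}

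We may assume that $s\le1$, since otherwise $\alpha=\alpha'=1$. For $u,w\in\Sph$ we have
\begin{equation}\label{eq:nbhd}
u\in A\ \text{ and }\ \|w-u\|\le\kappa s\quad\Longrightarrow\quad w\in A',
\end{equation}
because $w=u+(w-u)\in K+\kappa K=(1+\kappa)K\subseteq tK$. Let $m:=\lceil\pi/(\kappa s)\rceil\le5/(\kappa s)$ and consider the walk $\bx=\bx_0,\ \bx_{1/m},\ \bx_{2/m},\dots,\bx_1=\by$, whose steps have length at most $\pi/m\le\kappa s$. If $\bx\in A$ and $\by\notin A$, then by~\eqref{eq:nbhd} the first point of the walk outside $A$ lies in $D$. By a union bound and Fact~\ref{fact:uniform}(a),
\[
\alpha(1-\alpha)\ =\ \Pr[\bx\in A,\ \by\notin A]\ \le\ \sum_{j=1}^m\Pr[\bx_{j/m}\in D]\ =\ m\delta\ \le\ \frac{5\delta}{\kappa s}. \tag*{\qedsymbol}
\]

This completes the proof of Theorem~\ref{thm:DS}. We close the section with two remarks.

\begin{remark}[Tightness]
Inequality~\eqref{eq:odds} rearranges to $\alpha'(1-\alpha)\ge t\,\alpha(1-\alpha')$. In other words, for centrally symmetric $K$,
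\[
r\cdot\frac{\alpha_K(r)}{1-\alpha_K(r)}\quad\text{is a non-increasing function of $r$.}
\]
For the slab $\{x:|x_1|\le w\}$ we have $\alpha\to0$ and $\alpha'/\alpha\to t$ as $w\to0$, so the ratio of the two sides of~\eqref{eq:odds} tends to $1$. Letting $\kappa\to0$ as well shows that, in every dimension, the constant $1$ in Theorem~\ref{thm:sym} cannot be increased.
\end{remark}

\begin{remark}[Sets that are not closed]\label{rem:closed}
Both theorems hold for Borel convex sets. The proof of Theorem~\ref{thm:gen} did not use closedness. In Theorem~\ref{thm:sym} the origin lies in the relative interior of $K$, so $\lambda\overline K\subseteq K$ for all $0<\lambda<1$. Hence $\alpha'\ge\alpha_{\overline K}((1-\eta)r)$ whenever $0<\eta<\kappa$. Apply the theorem to $\overline K$, use that $p\mapsto p+\eta p(1-p)$ is increasing on $[0,1]$, and let $\eta\to\kappa$.
\end{remark}

\section{Recovering the factor of $\sqrt n$}\label{sec:sqrt}

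The union bound above allows every step to head straight out of $K$. A typical step is nearly parallel to the boundary, and we can exploit this by taking infinitesimal steps. The only additional tool is Rademacher's theorem that Lipschitz functions are differentiable almost everywhere.

\begin{theorem}\label{thm:sqrt}
In the setting of Theorem~\ref{thm:gen}, let $L:=\sqrt{n-1}\cdot\kappa s/r$. Then
\[
\alpha'\ \ge\ \alpha+\frac{L}{1+L}\,\alpha(1-\alpha).
\]
\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{sec:main}, and may assume that $A\neq\emptyset$. Define the $1$-Lipschitz function $f(u):=\min\{\mathrm{dist}(u,A),\kappa s\}$ on $\Sph$. It takes its minimum value $0$ on $A$, and by~\eqref{eq:nbhd} it takes its maximum value $\kappa s$ outside $A'$. So its spherical gradient, wherever it exists, has norm at most $1$ and vanishes outside $D$. Hence $\E\|\nabla f(\bx)\|\le\delta$.

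The path $\tau\mapsto\bx_\tau$ has velocity $\bpsi\bv_\tau$, where $\bv_\tau$ is a unit vector and $\bpsi$ is the angle between $\bx$ and $\by$. By symmetry $\E[\bpsi]=\pi/2$. Given $\bpsi$, the distribution of $(\bx_\tau,\bv_\tau)$ is $O(n)$-invariant, so this is a uniformly random orthonormal pair. In particular, for each $\tau$ the function $f$ is almost surely differentiable at $\bx_\tau$. Moreover $\E[\langle\xi,\bv_\tau\rangle^2\mid\bpsi,\bx_\tau]=\|\xi\|^2/(n-1)$ for every $\xi\perp\bx_\tau$. Integrating along the path, and using Fubini's theorem and Cauchy-Schwarz, we obtain
\[
2\kappa s\,\alpha(1-\alpha')\ \le\ \E|f(\by)-f(\bx)|\ \le\ \int_0^1\E\big[\bpsi\,|\langle\nabla f(\bx_\tau),\bv_\tau\rangle|\big]\,d\tau\ \le\ \frac\pi2\cdot\frac{\delta}{\sqrt{n-1}}.
\]
Since $\pi/2<2$, it follows that $\delta\ge L\alpha(1-\alpha-\delta)\ge L\alpha(1-\alpha)-L\delta$, which is the desired bound.
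\end{proof}

\end{document}
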